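\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}

\title{Equations of unbounded degree for varieties of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\GL$-variety is a variety of tensors that depends functorially on a
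finite-dimensional vector space. By a theorem of Draisma, it is cut out as a
set in a degree that does not depend on that space. We prove that the
ideal-theoretic version of this statement is false in every positive
characteristic, even for cones over smooth projective varieties.

In odd characteristic $p$, it fails for orbits of highest weight vectors. For
$2\le k<p$, the ideal of this orbit in the irreducible $\GL_n$-module of highest
weight $k\omega_r$ is generated by quadrics if $k+r\le p$. If $k+r>p$, it has
minimal generators in all degrees from $2$ to $n/(kr)$. We also show that
finitely generated $\GL$-algebras in positive characteristic need not be
coherent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Many varieties of tensors come in families indexed by a vector space $V$ and
compatible with linear maps. Such families are called $\GL$-varieties. Draisma
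\cite{Draisma} proved that, over any infinite field, each of them is defined
set-theoretically by equations whose degree is independent of $\dim V$. His
theorem leaves open whether equations of bounded degree also generate the
\emph{ideal} of the variety. We show that in positive characteristic they need
not. Our first counterexamples are close relatives of the following classical
family.

\begin{xmp}\label{xmp:Kostant}
Let $L_n(k\omega_r)$ be the irreducible $\GL_n$-module whose highest weight is
the partition with $r$ parts equal to $k$. The orbit of the highest weight line
is a projective variety
\[ X_n(k,r)\subset \PP(L_n(k\omega_r)). \]
In characteristic zero, this is the Grassmannian $\Gr(r,n)$ embedded by
$\mathcal{O}(k)$, and its ideal is generated by quadrics for all $n$. By a
theorem of Kostant, the same holds for the highest weight orbit in any
irreducible module.
\end{xmp}

From now on, $K$ is an algebraically closed field of characteristic $p>0$. For
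$k<p$, the variety $X_n(k,r)$ is still isomorphic to $\Gr(r,n)$, and the cones
over these varieties still form a $\GL$-variety. Their equations, however, obey
the following dichotomy.

\begin{thm}[Main Theorem]\label{thm:Main}
Let $2\le k\le p-1$ and $r\ge1$, and let $I$ be the homogeneous ideal of
$X_n(k,r)$.
\begin{enumerate}
\item If $k+r\le p$, then $I$ is generated by quadrics for all $n\ge r$.
\item If $k+r>p$, then $I$ has a minimal generator of degree $m$ for every $m$
with $2\le m\le n/(kr)$.
\end{enumerate}
\end{thm}

Part (1) follows at once from known results, and we include it to show that the
range in part (2) is sharp. The omitted value $k=1$ gives the Pl\"ucker
embedding. The generators in part (2) are explicit.

\begin{xmp}\label{xmp:Three}
Take $p=3$ and $k=r=2$, and write $[ij]$ for the Pl\"ucker coordinates on
$\Gr(2,n)$. The coordinates on $X_n(2,2)$ are
\[ x_{abcd}=[ac][bd]+[ad][bc], \]
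and in characteristic $3$ they are symmetric in all four indices. Choose $4m$
distinct indices $i_t,i_t',j_t,j_t'$ for $t=1,\dots,m$, and antisymmetrise the
monomial
\[ x_{i_1'j_1'i_2j_2}\,x_{i_2'j_2'i_3j_3}\cdots x_{i_m'j_m'i_1j_1} \]
with respect to the $2m$ transpositions $i_t\leftrightarrow i_t'$ and
$j_t\leftrightarrow j_t'$. For every $m\ge2$, the result vanishes on $X_n(2,2)$
and does not lie in the ideal generated by the equations of lower degree.
\end{xmp}

\subsection{A counterexample in every positive characteristic}

The Main Theorem is empty for $p=2$. A second construction covers all primes,
and its underlying variety is a projective space.

\begin{thm}\label{thm:Projective}
Let $p$ be any prime and let $d=4(p-1)$. There is a subfunctor $W$ of
$V\mapsto\Sym^d(V\oplus V)$ with the following properties.
\begin{enumerate}
\item For every $n\geq 1$, the linear system $W(K^n)$ defines a closed embedding
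$\PP^{2n-1}\to\PP(W(K^n)^*)$.
\item The homogeneous ideal of the image has a minimal generator of degree $m$
for every $m$ with $2\le m\le n/2$.
\end{enumerate}
In particular, in every positive characteristic there is an irreducible
$\GL$-variety, smooth away from the origin, whose ideal is not finitely
generated up to $\GL$.
\end{thm}

\subsection{Coherence}

A $\GL$-algebra is called coherent if every finitely generated submodule of a
finitely presented module is finitely presented, all in the equivariant sense.
This is the usual substitute for Noetherianity. For instance, Ganapathy
\cite{GanDiv} showed that in positive characteristic the divided power algebra
on $V$ is coherent but not Noetherian. The substitute is not available in
general.

\begin{thm}\label{thm:Coherence}
For the functor $W$ of Theorem~\ref{thm:Projective}, the finitely generated
$\GL$-algebra $\Sym(W)$ is not coherent.
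\end{thm}

\subsection{Relation to the existing literature}

Ramanathan \cite{Ramanathan} proved that, in any characteristic, the ideal of a
flag variety embedded by a \emph{complete} linear system is generated by
quadrics. The ambient space in his theorem is a Weyl module. The orbit in the
irreducible quotient of that module is a linear projection of this embedding.
Theorem~\ref{thm:Main} shows that no degree bound depending only on $p$ and the
highest weight survives the projection, even when the projection is an
isomorphism of varieties.

The geometry of $\GL$-varieties in positive characteristic is developed in
\cite{BDS}. Their ideals are finitely generated whenever the ambient
$\GL$-algebra is Noetherian. This holds for tuples of vectors in any
characteristic, by an argument going back to Cohen \cite{Cohen}, and for
symmetric and skew-symmetric matrices in characteristic zero \cite{NSS}. In
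characteristic zero, finite generation also holds for varieties whose coordinate
rings involve only partitions with boundedly many rows; see \cite{Snowden} and
Remark~\ref{rmk:CharZero}.

The closest earlier work is that of Ganapathy \cite{GanTwo,GanAll}, who
constructed finitely generated $\GL$-algebras in positive characteristic that
are not Noetherian. The existence of an infinitely generated ideal decides
neither coherence nor the finite generation of radical ideals, which do satisfy
the ascending chain condition by \cite{Draisma}. To our knowledge, the examples
above are the first $\GL$-varieties whose ideals are not finitely generated, and
the first incoherent finitely generated $\GL$-algebras. They say nothing about
characteristic zero, and we do not know whether a highest weight orbit gives a
counterexample for $p=2$.

Our equations have the shape of long cycles. Cycles are also the source of
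infinite generation in \cite{GanTwo}, and of indecomposable matrix invariants in
small characteristic \cite{DKZ}. Unbounded generators for modular vector
invariants go back to Richman \cite{Richman}. What is new here is that a cycle
can be made to \emph{vanish on a variety}: in the Main Theorem it evaluates to
the trace of a scalar operator on a space of dimension $\binom pk$. To prove
that it is a minimal generator, we divide this trace by $p$, using the transfer
for a group of order $p$. That step is in the spirit of the modified traces of
\cite{GKP}, although we use no results about them.

\subsection{Notation}
\begin{itemize}
\item $V$ is a finite-dimensional $K$-vector space, and $e_1,\dots,e_n$ is the
standard basis of $K^n$,
\item $\PP(E)$ is the space of lines in a vector space $E$,
\item $\Sym(E)=\bigoplus_m\Sym^m(E)$ is the symmetric algebra, a quotient of the
tensor algebra,
\item $G=\langle g\rangle$ is a cyclic group of order $p$,
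\item $\Tr=1+g+\dots+g^{p-1}$ is the transfer, and $\trace$ is the trace of a
matrix.
\end{itemize}

\section{Background}

\subsection{Polynomial functors and $\GL$-varieties}

By a \emph{polynomial functor} we mean a subquotient of a finite direct sum of
tensor powers $V\mapsto V^{\otimes j}$. For such a functor $W$, the functor
$A=\Sym(W)$ is a finitely generated $\GL$-algebra. We grade it by
$A_m=\Sym^m(W)$. An ideal of $A$ is a subfunctor $I$ such that every $I(V)$ is
an ideal of $A(V)$. If all $I(V)$ are radical, then their zero sets in $W(V)^*$
form a \emph{$\GL$-variety}.

Each $A_m$ has finite length. So a graded ideal $I$ is finitely generated up to
$\GL$ if and only if the ideals $I(V)$ are generated in a degree independent of
$V$. We say that $I(V)$ has a \emph{minimal generator of degree $m$} if
$I(V)_m\ne A(V)_1\cdot I(V)_{m-1}$.

All our varieties are given by parameterisations, for which we use the following
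notation.

\begin{dfn}
Let $W$ be a subspace of a commutative $K$-algebra $S$. For $w\in W$, write
$x(w)$ for the corresponding element of $\Sym^1(W)$. Let
$\ev\colon\Sym(W)\to S$ be the algebra homomorphism with $\ev(x(w))=w$, and set
$I(W)=\ker(\ev)$.
\end{dfn}

If $S$ is a polynomial ring and $W$ consists of forms of one positive degree,
then $I(W)$ is a homogeneous prime ideal. It is the ideal of the closure of the
image of the rational map to $\PP(W^*)$ defined by $W$. If moreover
$S=\Sym(V\otimes U^*)$ for a fixed space $U$, and $W$ is a subfunctor, then
$I(W)$ is the ideal of an irreducible $\GL$-variety.

\subsection{Brackets and highest weight orbits}\label{ssec:Brackets}

Let $U=K^r$ and $V=K^n$ with $n\ge r$. Let $S=\Sym(V\otimes U^*)$ be the ring of
polynomial functions of $n$ vectors $u_1,\dots,u_n\in U$. For
$v=\sum_ic_ie_i\in V$, put $u(v)=\sum_ic_iu_i$, regarded as an element of
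$S\otimes U$. A \emph{bracket} is a polynomial
\[ [v_1,\dots,v_r]=\det(u(v_1),\dots,u(v_r))\in S. \]
The brackets generate the homogeneous coordinate ring of the Grassmannian in its
Pl\"ucker embedding. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The span $R_{k,r}$ of all products of $k$ brackets is
$H^0(\Gr(r,n),\mathcal{O}(k))$, the dual Weyl module of highest weight
$k\omega_r$. The submodule generated by its highest weight vector
$[e_1,\dots,e_r]^k$ is irreducible \cite[II.2 and II.14]{Jantzen}. This
submodule is
\[ W_{k,r}(V)=\operatorname{span}\{[v_1,\dots,v_r]^k\mid v_1,\dots,v_r\in V\}. \]
\item[(F2)] The highest weight of any composition factor of the dual Weyl module
of a partition has the same size and the same $p$-core as that partition
\cite{Donkin}. So the module is irreducible if no hook length is divisible by
$p$. The largest hook length of $k\omega_r$ is $k+r-1$, and hence
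$R_{k,r}=W_{k,r}(V)$ if $k+r\le p$.
\item[(F3)] The ideal $I(R_{k,r})$ is generated by quadrics \cite{Ramanathan}.
\end{enumerate}

The linear system $W=W_{k,r}(V)$ has no base points on the Grassmannian, which
it therefore maps onto the unique closed orbit in $\PP(W^*)$. After twisting by
the inverse transpose automorphism of $\GL_n$, the module $W^*$ becomes
$L_n(k\omega_r)$. Thus \emph{the ideal of $X_n(k,r)$ is $I(W_{k,r}(K^n))$}.

\begin{rmk}
If $p\nmid k$, then $\Gr(r,n)\to X_n(k,r)$ is an isomorphism. Indeed, put
$\Delta=[e_1,\dots,e_r]$, and let $\Delta'$ arise from $\Delta$ by replacing one
$e_i$ with an $e_j$, where $j>r$. Then $W$ contains $(\Delta+c\Delta')^k$ for
all $c\in K$, and hence it contains $\Delta^k$ and $\Delta^{k-1}\Delta'$. The
ratios $\Delta'/\Delta$ are affine coordinates on the chart $\Delta\ne0$, and
the translates of this chart cover the Grassmannian.
\end{rmk}

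\subsection{Symmetric powers of Jordan blocks}

For $1\le r\le p$, let $J_r$ be the $r$-dimensional $G$-module on which $g$ acts
as a single unipotent Jordan block. The next lemma is due to Almkvist and Fossum
\cite{AF}. We recall the short proof.

\begin{lm}\label{lm:Free}
If $1\le k<p$, $1\le r\le p$ and $k+r>p$, then $\Sym^k(J_r)$ is a free
$KG$-module.
\end{lm}

\begin{proof}
We use descending induction on $r$. The module $J_p$ is the regular
representation, and $G$ permutes the monomials of degree $k$ in its standard
basis freely, since $p\nmid k$. Now let $r<p$, so that $k\ge2$. Multiplication
by a nonzero fixed vector of $J_{r+1}$ gives an exact sequence
\[ 0\to\Sym^{k-1}(J_{r+1})\to\Sym^k(J_{r+1})\to\Sym^k(J_r)\to0. \]
The first two modules are free by induction. Free $KG$-modules are injective, so
the sequence splits. The third module is therefore projective, and it is free
because $KG$ is local.
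\end{proof}

\section{Proof of the main theorem}

Part (1) of Theorem~\ref{thm:Main} is the combination of (F2) and (F3). For part
(2), we first construct a linear form that vanishes on all consequences of
equations of lower degree. We then write down an equation on which it does not
vanish.

\subsection{Detecting minimal generators}

In this section we need the next lemma only for $\fb=0$. The general case is
used in Sections~\ref{sec:Projective} and~\ref{sec:Coherence}.

\begin{lm}\label{lm:Detect}
Let $G$ act on a commutative $K$-algebra $S$, let $\fb$ be a $G$-stable ideal,
and let $W$ be a subspace of $\Tr(S)+\fb$. Let $\mu\colon S\to K$ be a
$G$-invariant linear form that vanishes on $\fb$. Then for every $m\ge2$ there
is a linear form $\lambda$ on $\Sym^m(W)$ such that
\begin{equation}\label{eq:Lambda}
\lambda(x(w)\cdot F)=\mu(f\cdot\ev(F))
\end{equation}
for all $F\in\Sym^{m-1}(W)$, $w\in W$ and $f\in S$ with
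$w\equiv\Tr(f)\bmod\fb$. In particular, $\lambda(x(w)\cdot F)=0$ if $w\in\fb$ or
$\ev(F)\in\fb$.
\end{lm}

\begin{proof}
Put $\overline S=S/\fb$, and regard $\mu$ as a form on $\overline S$. For
$f_1,f_2\in\overline S$ and a $G$-invariant $h\in\overline S$, the invariance of
$\mu$ gives
\[ \mu(f_1\Tr(f_2)h)=\sum_{i=0}^{p-1}\mu(f_1\cdot g^if_2\cdot h)
=\sum_{i=0}^{p-1}\mu(g^{-i}f_1\cdot f_2\cdot h)=\mu(\Tr(f_1)f_2h). \]
Hence the multilinear form
\[ (f_1,\dots,f_m)\mapsto\mu(f_1\Tr(f_2)\cdots\Tr(f_m)) \]
on $\overline S$ is symmetric. It depends on $f_2$ only through $\Tr(f_2)$, so
by symmetry it depends on each $f_i$ only through $\Tr(f_i)$. It thus defines a
symmetric $m$-linear form on $\Tr(\overline S)$. Pulling back along
$W\to\Tr(\overline S)$ yields $\lambda$. The last statement follows from
\eqref{eq:Lambda}, where we take $f=0$ if $w\in\fb$.
\end{proof}

Consequently, $I(W)$ has a minimal generator of degree $m$ as soon as $\lambda$
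is nonzero on $I(W)_m$.

\subsection{Reduction to the case $k+r=p+1$}

\begin{lm}\label{lm:Reduction}
Let $n\ge r\ge2$. If $I(W_{k,r-1}(K^{n-1}))$ has a minimal generator of degree
$m$, then so does $I(W_{k,r}(K^n))$.
\end{lm}

\begin{proof}
Put $W=W_{k,r}(K^n)$, and let $V'$ be the span of $e_2,\dots,e_n$. The space $W$
is stable under the diagonal torus, so it is graded by the degree in $u_1$. This
degree is at most $k$; let $W'$ be the part of degree $k$.

By column operations, any bracket that involves $u_1$ is a scalar multiple of
$[e_1+v_1,v_2,\dots,v_r]$ with all $v_i\in V'$. Hence $W'$ is spanned by the
powers $[e_1,v_2,\dots,v_r]^k$ with $v_i\in V'$. Now specialise $u_1$ to the
first basis vector of $U$. This sends $[e_1,v_2,\dots,v_r]$ to the bracket
$[v_2,\dots,v_r]$ of size $r-1$. The specialisation is injective on
$\SL(U)$-invariants, because $\SL(U)$ is transitive on $U\setminus\{0\}$. It
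therefore identifies $W'$ with $W_{k,r-1}(V')$, and $I(W')$ with
$I(W_{k,r-1}(V'))$.

Finally, take the parts of degree $mk$ in $u_1$. For $\Sym^m(W)$ this part is
$\Sym^m(W')$, for $I(W)_m$ it is $I(W')_m$, and for $x(W)\cdot I(W)_{m-1}$ it is
$x(W')\cdot I(W')_{m-1}$. The lemma follows.
\end{proof}

Put $r_0=p+1-k$. If $r\ge r_0$ and $n\ge mkr$, then $n-(r-r_0)\ge mkr_0$. So by
Lemma~\ref{lm:Reduction} it suffices to treat $r=r_0$. For the rest of this
section we fix
\[ k+r=p+1,\qquad 2\le k,r\le p-1,\qquad m\ge2,\qquad n\ge mkr, \]
and we write $W=W_{k,r}(K^n)$.

\subsection{The coordinates are transfers}

Let $M=\Sym^k(U)$. Since $k<p$, the spaces $M$ and $\Sym^k(U^*)$ are spanned by
$k$-th powers. There is a perfect $\GL(U)$-invariant pairing between them with
\[ \langle\xi^k,u^k\rangle=\xi(u)^k\qquad(\xi\in U^*,\ u\in U). \]
We use it to identify $\Sym^k(U^*)$ with $M^*$, and we extend it $S$-bilinearly.
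Note that
\[ \dim M=\binom{k+r-1}{k}=\binom pk \]
is divisible by $p$ but not by $p^2$.

For a tuple $y=(v_2,\dots,v_r)\in V^{r-1}$, define
\[ \xi(y)=\det(\,\cdot\,,u(v_2),\dots,u(v_r))\in S\otimes U^*. \]
Let $\mathcal{A}\subset S\otimes M$ be the $K$-span of all products of $k$
elements $u(v)$. Let $\mathcal{B}\subset S\otimes M^*$ be the $K$-span of all
products of $k$ elements $\xi(y)$.

\begin{lm}\label{lm:Span}
The polynomials $\langle\beta,\alpha\rangle$ with $\alpha\in\mathcal{A}$ and
$\beta\in\mathcal{B}$ lie in $W$ and span it.
\end{lm}

\begin{proof}
We have $\langle\xi(y)^k,u(v)^k\rangle=[v,v_2,\dots,v_r]^k$. So it suffices to
show that $\mathcal{A}$ is spanned by the $u(v)^k$ and that $\mathcal{B}$ is
spanned by the $\xi(y)^k$. The first claim holds because $k<p$.

For the second, we apply (F2) to brackets of size $r-1$, which is possible since
$k+(r-1)=p$. For any $y_1,\dots,y_k\in V^{r-1}$, it gives scalars $c_j$ and
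tuples $z_j\in V^{r-1}$ with $[y_1]\cdots[y_k]=\sum_jc_j[z_j]^k$. Equivalently,
\[ \omega(y_1)\cdots\omega(y_k)=\sum_jc_j\,\omega(z_j)^k \]
for every decomposable alternating $(r-1)$-form $\omega$ on $V$. For fixed
$u_0,u_1,\dots,u_n\in U$, the form $y\mapsto\xi(y)(u_0)$ is decomposable, since
it is pulled back from an $(r-1)$-form on the $r$-dimensional space $U$. Hence
$\xi(y_1)\cdots\xi(y_k)=\sum_jc_j\xi(z_j)^k$.
\end{proof}

Now let $G$ act on $U$ as $J_r$, so that $G\subset\SL(U)$, and on $S$ by
$(gf)(u_1,\dots,u_n)=f(g^{-1}u_1,\dots,g^{-1}u_n)$. By Lemma~\ref{lm:Free}, we
can write $M=\bigoplus_{i=0}^{p-1}g^iM_0$ for a subspace $M_0$. The projection
$\pi\in\End(M)$ onto the summand $M_0$ satisfies
\begin{equation}\label{eq:Pi}
\sum_{i=0}^{p-1}g^i\pi g^{-i}=\id_M\qquad\text{and}\qquad\trace(\pi)\ne0.
\end{equation}
The inequality holds because the integer $\dim M_0=\binom pk/p$ is prime to $p$.

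\begin{lm}\label{lm:Transfer}
For $\alpha\in\mathcal{A}$ and $\beta\in\mathcal{B}$ we have
$\langle\beta,\alpha\rangle=\Tr\langle\beta,\pi\alpha\rangle$. In particular,
$W\subset\Tr(S)$.
\end{lm}

\begin{proof}
As polynomial maps $U^n\to M$ and $U^n\to M^*$, both $\alpha$ and $\beta$ are
$\SL(U)$-equivariant. So $g^i$ sends the polynomial
$\langle\beta,\pi\alpha\rangle$ to $\langle\beta,g^i\pi g^{-i}\alpha\rangle$.
Sum over $i$, and use \eqref{eq:Pi} and Lemma~\ref{lm:Span}.
\end{proof}

\subsection{The equations}

Split the indices $1,\dots,mkr$ into $mk$ consecutive blocks of size $r$, and
split the blocks into $m$ groups of $k$ blocks each. For $t=1,\dots,m$, let
$\sigma_t\in S$ be the product of the brackets of the $k$ blocks in the $t$-th
group. We identify $M\otimes M^*$ with $\End(M)$.

\begin{lm}\label{lm:Cramer}
For each $t$ there are finitely many $\alpha_{t,c}\in\mathcal{A}$ and
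$\beta_{t,c}\in\mathcal{B}$ such that
\[ \sum_c\alpha_{t,c}\otimes\beta_{t,c}=\sigma_t\cdot\id_M
\quad\text{in }S\otimes\End(M). \]
\end{lm}

\begin{proof}
For a block $i_1<\dots<i_r$, Cramer's rule reads
\[ \sum_{j=1}^r(-1)^{j-1}u_{i_j}\otimes
\xi(e_{i_1},\dots,\widehat{e_{i_j}},\dots,e_{i_r})
=[e_{i_1},\dots,e_{i_r}]\cdot\iota, \]
where $\iota\in U\otimes U^*$ is the identity. Multiply the $k$ identities of
the $t$-th group in the commutative algebra $S\otimes\Sym(U)\otimes\Sym(U^*)$.
The left-hand side then has the required form, and the right-hand side is
$\sigma_t\iota^k$. The element $\iota^k\in M\otimes M^*$ pairs with
$\xi^k\otimes u^k$ to $\xi(u)^k=\langle\xi^k,u^k\rangle$. As the $k$-th powers
span, we get $\iota^k=\id_M$.
\end{proof}

By Lemma~\ref{lm:Span}, we may define
\[ F_m=\sum_{c_1,\dots,c_m}
x(\langle\beta_{1,c_1},\alpha_{2,c_2}\rangle)\,
x(\langle\beta_{2,c_2},\alpha_{3,c_3}\rangle)\cdots
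x(\langle\beta_{m,c_m},\alpha_{1,c_1}\rangle)\in\Sym^m(W). \]
For $p=3$, this is the polynomial of Example~\ref{xmp:Three} up to a nonzero
scalar.

\begin{proof}[Proof of Theorem~\ref{thm:Main}(2)]
For every $\theta\in\End(M)$, the formula for the trace of a product of rank-one
operators, together with Lemma~\ref{lm:Cramer}, gives
\begin{equation}\label{eq:Cycle}
\begin{split}
&\sum_{c_1,\dots,c_m}\langle\beta_{m,c_m},\theta\alpha_{1,c_1}\rangle
\prod_{t=1}^{m-1}\langle\beta_{t,c_t},\alpha_{t+1,c_{t+1}}\rangle\\
&\qquad=\trace\Bigl(\theta\prod_{t=1}^m\sum_c\alpha_{t,c}\otimes\beta_{t,c}\Bigr)
=\trace(\theta)\,\sigma_1\cdots\sigma_m.
\end{split}
\end{equation}
Taking $\theta=\id_M$, we find $\ev(F_m)=\binom pk\sigma_1\cdots\sigma_m=0$. So
$F_m\in I(W)$.

Next we define $\mu$. Let $\varepsilon\in U^{\otimes r}$ be the alternating sum,
over all $r!$ orderings, of the tensor product of the standard basis vectors.
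For $f\in S$, consider the multihomogeneous component of $f$ that has degree one
in each of $u_1,\dots,u_{mkr}$ and degree zero in the other vectors. It is a
linear form on $U^{\otimes mkr}$, and we let $\mu(f)$ be its value on
$\varepsilon^{\otimes mk}$. Since $\SL(U)$ fixes $\varepsilon$, the form $\mu$ is
$G$-invariant. The determinant takes the value $r!$ on $\varepsilon$, and so
\[ \mu(\sigma_1\cdots\sigma_m)=(r!)^{mk}\ne0, \]
because $r<p$.

By Lemma~\ref{lm:Transfer}, we can apply Lemma~\ref{lm:Detect} to $\mu$ with
$\fb=0$. Let $\lambda$ be the resulting form. In each term of $F_m$, apply
\eqref{eq:Lambda} to the last factor, with
$f=\langle\beta_{m,c_m},\pi\alpha_{1,c_1}\rangle$. Then \eqref{eq:Cycle} with
$\theta=\pi$ yields
\[ \lambda(F_m)=\trace(\pi)\,\mu(\sigma_1\cdots\sigma_m), \]
which is nonzero by \eqref{eq:Pi}. On the other hand, $\lambda$ vanishes on
$x(W)\cdot I(W)_{m-1}$. Hence $F_m$ is a minimal generator of $I(W)$.
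\end{proof}

\section{Embeddings of projective spaces}\label{sec:Projective}

The argument above needs a $G$-invariant linear form that is nonzero on a
bracket. In this section we work modulo $p$-th powers instead, where a suitable
invariant form exists for every $p$. The cycles then vanish only modulo $p$-th
powers, and we must correct them to obtain equations.

\subsection{Construction of $W$}

Let $S=S(V)=\Sym(V\oplus V)$. For $V=K^n$ we write $S=K[a_1,b_1,\dots,a_n,b_n]$.
Let $G$ act by
\[ ga_i=a_i+b_i,\qquad gb_i=b_i. \]
This action is natural in $V$. Let $\fb$ be the ideal generated by the $p$-th
powers of all linear forms. It is $G$-stable and functorial in $V$, and it
equals $(a_1^p,b_1^p,\dots,a_n^p,b_n^p)$. With $e=p-1$ and $d=4e$, we define
\[ W=\Tr(S_d)+\fb_d. \]
This is a subfunctor of $S_d$.

\begin{proof}[Proof of Theorem~\ref{thm:Projective}(1)]
We have $d-1\ge p$. So for any two variables $z,z'$, the space $W$ contains
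$z^d$ and $z^{d-1}z'$. Hence $W$ has no base points. Moreover, the preimage of
the affine chart $x(z^d)\ne0$ of $\PP(W^*)$ is the chart $z\ne0$, and its
coordinates $z'/z$ are pullbacks of regular functions. Thus the morphism is a
closed embedding over each of these charts. They cover the image, which is
closed.
\end{proof}

\subsection{The equations}

Fix $m\ge2$ and $n\ge2m$. For $t=1,\dots,m$, put
\begin{align*}
\alpha_t&=a_{2t-1}^e\in S_e,\\
\beta_t&=(b_{2t-1}^e-a_{2t-1}^e)(a_{2t}b_{2t})^e\in S_{3e},\\
\sigma_t&=(a_{2t-1}b_{2t-1}a_{2t}b_{2t})^e\in S_d.
\end{align*}
Let $\Phi_t$ be the $p\times p$-matrix with entries
$(\Phi_t)_{ij}=g^i\alpha_t\cdot g^j\beta_t$, where $0\le i,j<p$. The next lemma
takes the place of Lemma~\ref{lm:Cramer}.

\begin{lm}\label{lm:Phi}
We have $\Phi_t=\sigma_t\cdot\id+E_t$, where all entries of $E_t$ lie in $\fb_d$.
\end{lm}

\begin{proof}
In two variables $a,b$, the only monomial of degree $2e$ outside $(a^p,b^p)$ is
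$(ab)^e$. Therefore
\[ ((a+b)b)^e\equiv(ab)^e\qquad\text{and}\qquad
(a+ib)^e(b^e-a^e)\equiv(1-i^{p-1})(ab)^e \]
modulo $(a^p,b^p)$. The first congruence shows that $\sigma_t$ is $G$-invariant
modulo $\fb$. The second shows that
$g^i\alpha_t\cdot\beta_t\equiv\delta_{i0}\sigma_t$ modulo $\fb$. Applying powers
of $g$ gives the lemma.
\end{proof}

Below, a product of subspaces of $S$ means the span of the products of their
elements.

\begin{lm}\label{lm:Absorb}
We have $\sigma_t\fb_d\subset\fb_dW$.
\end{lm}

\begin{proof}
For $f\in S_e$, Lemma~\ref{lm:Phi} gives
\begin{equation}\label{eq:Absorb}
\alpha_t\Tr(\beta_tf)=\sum_j(\Phi_t)_{0j}\,g^jf
=\sigma_tf+\sum_j(E_t)_{0j}\,g^jf.
\end{equation}
Both $\Tr(\beta_tf)$ and the entries of $E_t$ lie in $W$, so
$\sigma_tS_e\subset S_eW$. The ideal $\fb$ is generated in degree $p\le3e$, so
$\fb_d=\fb_{3e}S_e$. Hence $\sigma_t\fb_d\subset\fb_{3e}S_eW=\fb_dW$.
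\end{proof}

Consider the monomial
\begin{equation}\label{eq:Cm}
C_m=x(\Tr(\beta_1\alpha_2))\,x(\Tr(\beta_2\alpha_3))\cdots
x(\Tr(\beta_m\alpha_1))\in\Sym^m(W).
\end{equation}
Expanding the transfers, we find $\ev(C_m)=\trace(\Phi_1\cdots\Phi_m)$.

Let $\mu(f)$ be the coefficient of the monomial $\sigma_1\cdots\sigma_m$ in
$f\in S$. This form vanishes on $\fb$. It is also $G$-invariant. Indeed, $G$
preserves the multigrading by the degrees in the pairs $(a_i,b_i)$, and the
relevant component of $S/\fb$ is the line spanned by the invariant class of
$\sigma_1\cdots\sigma_m$. Let $\lambda$ be the form that Lemma~\ref{lm:Detect}
attaches to $\mu$.

\begin{prp}\label{prp:Cm}
We have $\ev(C_m)\in\fb_dW^{m-1}$ and $\lambda(C_m)=1$.
\end{prp}

\begin{proof}
Expand the trace of $\prod_t(\sigma_t\cdot\id+E_t)$. The term that involves no
$E_t$ is $p\,\sigma_1\cdots\sigma_m=0$. Every other term is a product of
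$j\ge1$ elements of $\fb_d$ and $m-j$ of the $\sigma_t$. It lies in
$\fb_dW^{m-1}$, by repeated use of Lemma~\ref{lm:Absorb} and because
$\fb_d\subset W$.

For the second statement, apply \eqref{eq:Lambda} to the last factor of $C_m$,
with $f=\beta_m\alpha_1$. By Lemma~\ref{lm:Phi}, we obtain
\[ \lambda(C_m)
=\mu\Bigl(\beta_m\alpha_1\prod_{t=1}^{m-1}\Tr(\beta_t\alpha_{t+1})\Bigr)
=\mu\bigl((\Phi_1\cdots\Phi_m)_{00}\bigr)
=\mu(\sigma_1\cdots\sigma_m)=1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Projective}(2)]
By Proposition~\ref{prp:Cm}, there is an $H\in x(\fb_d)\cdot\Sym^{m-1}(W)$ with
$\ev(H)=\ev(C_m)$. Then $C_m-H\in I(W)$. By Lemma~\ref{lm:Detect} we have
$\lambda(H)=0$, so $\lambda(C_m-H)=1$. By the same lemma, $\lambda$ vanishes on
$x(W)\cdot I(W)_{m-1}$. Hence $C_m-H$ is a minimal generator.
\end{proof}

\begin{rmk}\label{rmk:CharZero}
In characteristic zero, no subfunctor $W$ of $\Sym^d(V\oplus V)$ behaves in this
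way. The standard argument, as in \cite{Snowden}, runs as follows. By the Koszul
complex, the functor of minimal generators of $I(W)$ is a subquotient of
$W\otimes S$. All Schur functors in $W$ and in $S$ have at most two rows, so
those in $W\otimes S$ have at most four. Every degree of a minimal generator
therefore occurs already for $V=K^4$.
\end{rmk}

\section{Failure of coherence}\label{sec:Coherence}

We keep the notation of Section~\ref{sec:Projective} and put $A=\Sym(W)$.

\subsection{Finitely presented modules}

An \emph{$A$-module} is a functor $N$, which is a sum of polynomial functors,
together with an $A(V)$-module structure on $N(V)$ that is natural in $V$. It is
\emph{finitely generated} if it is a quotient of $A\otimes Q_0$ for a polynomial
functor $Q_0$. It is \emph{finitely presented} if it is the cokernel of a
homomorphism $A\otimes Q_1\to A\otimes Q_0$, where $Q_1$ is also a polynomial
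functor.

Let $J\subset A_1A$ be a graded ideal. If $A/J$ is finitely presented, then
$\Tor_1^A(A/J,K)=J/A_1J$ has finite length, so $J$ is generated in bounded
degree; see \cite[Section~2]{GanDiv}. We will embed $A/J$ into a finitely
presented module, for an ideal $J$ that is not generated in bounded degree.

\subsection{Shortening cycles}

Let $\overline I=\ev^{-1}(\fb)$, a graded ideal of $A$. Let $J_0$ be the ideal
generated by $\overline I_{\le3}=\overline I_1+\overline I_2+\overline I_3$. We
use the definition \eqref{eq:Cm} also for $m=1$, so that
$C_1=x(\Tr(\beta_1\alpha_1))$.

\begin{lm}\label{lm:Shorten}
Let $m\ge1$ and $n\ge2m$. For all $f\in S_{3e}$ and $h\in S_e$, we have
$C_m\cdot x(\Tr(fh))\in J_0(K^n)$.
\end{lm}

\begin{proof}
We use induction on $m$. By Lemma~\ref{lm:Phi}, we have
$\ev(C_1)=\trace(\Phi_1)\in\fb$, so $C_1\in J_0$. Now let $m\ge2$. For all
$f'\in S_{3e}$ and $h'\in S_e$, Lemma~\ref{lm:Phi} gives
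\[ \Tr(f'\alpha_m)\Tr(\beta_mh')\equiv\sigma_m\Tr(f'h')\mod\fb. \]
Apply this with $(f',h')=(\beta_{m-1},\alpha_1)$ and with $(f',h')=(f,h)$. It
follows that
\begin{align*}
&x(\Tr(\beta_{m-1}\alpha_m))\,x(\Tr(\beta_m\alpha_1))\,x(\Tr(fh))\\
&\qquad-x(\Tr(\beta_{m-1}\alpha_1))\,x(\Tr(f\alpha_m))\,x(\Tr(\beta_mh))
\end{align*}
lies in $\overline I_3$. Multiplying by the first $m-2$ factors of $C_m$, we
obtain
\[ C_m\cdot x(\Tr(fh))\equiv
C_{m-1}\cdot x(\Tr(f\alpha_m))\cdot x(\Tr(\beta_mh))\mod J_0. \]
The right-hand side lies in $J_0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Coherence}]
Scaling the summand $K^3$ of $K^3\oplus V$ defines a grading on
$A(K^3\oplus V)$, which we call the weight. Let $N(V)$ be the part of weight $d$
in $(A/J_0)(K^3\oplus V)$. This defines an $A$-module $N$.

We claim that $N$ is finitely presented. We have
$W(K^3\oplus V)=W(V)\oplus W_+(V)$, where the polynomial functor $W_+$ has only
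positive weights. So $A(K^3\oplus V)=A(V)\otimes\Sym(W_+(V))$, and each weight
space of $\Sym(W_+)$ is a polynomial functor. Therefore the part of weight $d$
of the multiplication map
\[ A(K^3\oplus V)\otimes\overline I_{\le3}(K^3\oplus V)\to A(K^3\oplus V) \]
has the form $A\otimes Q_1\to A\otimes Q_0$. Its cokernel is $N$, which proves
the claim.

Let $y\in W(K^3)$ be the polynomial $\Tr(\beta_1\alpha_2)$, written in the six
variables that belong to the summand $K^3$. By \eqref{eq:Absorb}, we have
$\alpha_1y\equiv\sigma_1\alpha_2\not\equiv0$ modulo $\fb$, so $y\notin\fb$.
Multiplication by $x(y)$ is a homomorphism $A\to N$. Its kernel $J$ is a graded
ideal, and $A/J$ is a finitely generated submodule of $N$.

Since $J_0\subset\overline I$, $y\notin\fb$ and
\[ (S/\fb)(K^3\oplus V)=(S/\fb)(K^3)\otimes(S/\fb)(V), \]
we have $J\subset\overline I$. Now take $V=K^{2m}$ with $m\ge2$, and form $C_m$
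in the variables of $V$. Lemma~\ref{lm:Shorten}, applied to $K^3\oplus V$ with
the basis of $V$ listed first, shows that $C_m\in J(V)$. By
Proposition~\ref{prp:Cm} we have $\lambda(C_m)=1$, while by
Lemma~\ref{lm:Detect} the form $\lambda$ vanishes on
$A_1\overline I_{m-1}\supset A_1J_{m-1}$. Thus $J(K^{2m})$ has a minimal
generator of degree $m$ for every $m\ge2$, and $A/J$ is not finitely presented.
\end{proof}

\end{document}
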